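# A second facet through the diagonal cone of a symmetric product, and the failure of local polyhedrality

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $C$ be a smooth projective complex curve of genus $g\ge2$, and let $C_d$ be its $d$-th symmetric product. Let $x$ be the ample class of $p_0+C_{d-1}$, and let $\theta$ be the pull-back of the theta class. Polynomials in $x,\theta$ are called *tautological*.

Write $\operatorname{Pseff}_n(C_d)$ for the pseudoeffective cone of $n$-cycles, and ${}^t\!\operatorname{Pseff}_n(C_d)$ for the closure of the cone of effective tautological classes. The two coincide for very general $C$ [1, Fact 2.6]. For an $n$-dimensional class $\alpha$ put
$$m_l(\alpha)=\alpha\cdot x^{n-l}\theta^l .$$
If $n,d-n\ge g$, then $m=(m_0,\dots,m_g)$ identifies the tautological $n$-dimensional classes with $\mathbb R^{g+1}$ [1, Prop. 2.4].

### Known results

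Debarre, Ein, Lazarsfeld and Voisin [3, §6] asked for a description of these cones for large $d$. Kouvidakis [5] treated divisors and Pacienza [7] treated curves. In intermediate dimensions, the best results I know are those of Bastianelli, Kouvidakis, Lopez and Viviani [1, 2].

The *diagonal cone* $\mathcal D_n(C_d)$ is spanned by the diagonals $\{a_1p_1+\dots+a_np_n\}$. The class
$$\eta=\tfrac{dg}{n}x^n-\theta x^{n-1}$$
vanishes on it. By [1, Thm. 4.1], there is $c_{n,d}>0$ such that $\eta\cdot Z\ge c_{n,d}\,x^n\cdot Z$ for every irreducible $Z$ that is not a diagonal. The constant is obtained by induction on $d$. For $d=n+1$, [1, Prop. 4.2] gives
$$c_{n,n+1}=\frac gn\,\kappa_0,\qquad \kappa_0=\frac{2g-2}{n(n+1)+2g-2}.\tag{1}$$
The main theorem of [1] follows: $\mathcal D_n(C_d)$ is a perfect face of both cones and a facet of the tautological one, and both cones are locally finitely generated along it.

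For $n,d-n\ge g$, [2, Thm. B] shows that the *Abel–Jacobi faces*
$$F_p=\{\alpha\in{}^t\!\operatorname{Pseff}_n(C_d): m_l(\alpha)=0\text{ for }l>p\},\qquad 0\le p\le g-1,$$
are perfect faces of dimension $p+1$. These papers leave open the following questions.

* **Q1** [1, Question 1.2]. Are the two cones locally polyhedral at every nonzero point of $\mathcal D_n(C_d)$? That is, do they agree with a polyhedral cone near such a point?
* **Q2** [2, Introduction]. Are the Abel–Jacobi faces rational polyhedral?
* **Q3** [2, Introduction]. Do the diagonal cone and the Abel–Jacobi faces generate ${}^t\!\operatorname{Pseff}_n(C_d)$?

### New results

The first result makes the gap in [1] explicit and independent of $d$, and shows that it grows with the distance from the diagonals.

**Theorem 1.** *Let $Z\subset C_d$ be irreducible of dimension $n$, with $1\le n<d$. Suppose its general member has multiplicities $a_1\ge\dots\ge a_N$. Then*
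$$\eta\cdot Z\ \ge\ \frac gn\,\kappa\,(a_{n+1}+\dots+a_N)\;x^n\cdot Z,\qquad \kappa=\max\Big\{\kappa_0,\ 1-\frac ng\Big\}.$$
*No constant larger than $1$ can replace $\kappa$. So the bound is asymptotically sharp as $g\to\infty$.*

The main result finds a second facet meeting the diagonal cone, and determines it exactly. Assume $n>g$, and put
$$k=\frac ng,\qquad M=d-(k+1)(g-1),\qquad 
\ell=\sum_{l=0}^g(-1)^l\frac{(k)_l}{l!\,(M)_l}\,x^{n-l}\theta^l,$$
where $(u)_l=u(u+1)\cdots(u+l-1)$.

For $0\le i\le g$, set $e=n-1+i$. Let $V_i\subset\operatorname{Pic}^{ge-n}(C)$ be an intersection of $i$ general translates of the theta divisor. Let $\Xi_i$ be the class of
$$\{(d-e)q+E\ :\ q\in C,\ E\in C_e,\ \mathcal O(gE-nq)\in V_i\},$$
scaled by a positive factor fixed in §3. In particular, $\Xi_0$ is the class of the diagonal $\Delta$ of type $(d-n+1,1,\dots,1)$.

**Theorem 2.** *Let $n>g\ge2$. There is $d_0=d_0(g,n)$ such that the following hold for every $C$ of genus $g$ and every $d\ge d_0$.*

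1. *The class $\ell$ is nef.*
2. *If $\alpha\in\operatorname{Pseff}_n(C_d)$ and $\ell\cdot\alpha=0$, then $m(\alpha)$ is a nonnegative combination of $m(\Xi_0),\dots,m(\Xi_g)$.*
3. *The classes $\Xi_0,\dots,\Xi_g$ generate a facet of ${}^t\!\operatorname{Pseff}_n(C_d)$. If $g\ge3$, each of them spans an extremal ray.*

It follows that all three questions have negative answers, also for very general curves.

**Corollary 3.** *Let $n>g\ge 3$ and $d\ge d_0(g,n)$, and let $C$ be any curve of genus $g$.*

1. *If $g\ge4$, neither $\operatorname{Pseff}_n(C_d)$ nor ${}^t\!\operatorname{Pseff}_n(C_d)$ is locally polyhedral at $[\Delta]$.*
2. *Neither cone is polyhedral, and no Abel–Jacobi face of dimension at least $3$ is polyhedral.*
3. *The diagonal cone and the Abel–Jacobi faces do not generate ${}^t\!\operatorname{Pseff}_n(C_d)$.*

I do not compute $d_0$. I also make no claim about local polyhedrality when $g\le3$, $n\le g$ or $d<d_0$.

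**Method.** The class $\ell$ is strictly positive on a subvariety unless one point carries all but a bounded part of the degree. The remaining subvarieties come from $C\times C_e$ with $e$ bounded. There we reduce to divisors and use a slope estimate for Picard bundles.

The operator that forgets a point is the one used in [1]. Harder–Narasimhan slopes were applied to cones of cycles by Fulger [4], and positive forms in [3]. The last step, where a tangent conic rules out polyhedrality, is in the spirit of Rabindranath's argument for $C\times C$ [8].

## 2. The gap inequality

Let $Z$ be as in Theorem 1. Choose an irreducible $W\subset C^N$ that maps finitely onto $Z$ under $(p_s)\mapsto\sum a_sp_s$. It lies in no diagonal $\Delta_{st}=\{p_s=p_t\}$.

Let $y_s$ be the class of a fibre of the $s$-th projection, and put $\gamma_{st}=y_s+y_t-\Delta_{st}$. On $C^N$ we have
$$x=\sum a_sy_s,\qquad \theta=g\sum a_s^2y_s+\sum_{s<t}a_sa_t\gamma_{st},$$
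and, for distinct $s,t,u$,
$$y_s^2=y_s\gamma_{st}=0,\qquad \gamma_{st}^2=-2gy_sy_t,\qquad \gamma_{st}\gamma_{su}=-y_s\gamma_{tu}.$$

For a set $A$ of indices, write $a_A=\prod_{s\in A}a_s$ and $y_A=\prod_{s\in A}y_s$. Rescale the class of $W$ so that $W\cdot x^n=n!$. For $|B|=n$ put
$$\mu_B=a_B\,W\cdot y_B,\qquad \sigma_B=\sum_{s\notin B}a_s .$$
Then $\mu_B\ge0$ and $\sum\mu_B=1$. Finally, put
$$S=\sum_B\mu_B\sigma_B,\qquad G=\frac ng\,\frac{\eta\cdot Z}{x^n\cdot Z}=d-\frac ng\,\frac{m_1(Z)}{m_0(Z)}.$$

**Proof of Theorem 1.** For $|A|=n+1$ define
$$u_A=\sum_{s\in A}y_{A\setminus s},\qquad v_A=\sum_{\{s,t\}\subset A}\gamma_{st}\,y_{A\setminus\{s,t\}}.$$
Expanding gives
$$S=\sum_Aa_A\,W\cdot u_A,\qquad \frac{W\cdot\theta x^{n-1}}{(n-1)!}=g(d-S)+\sum_Aa_A\,W\cdot v_A.$$
Therefore
$$G=\sum_Aa_A\,W\cdot(u_A-v_A/g).\tag{2}$$

We bound each summand in two ways. First, $W\cdot\Delta_{st}$ is effective, so $W\cdot v_A\le n\,W\cdot u_A$.

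Second, consider the map $C^N\to C_{n+1}$, $(p_s)\mapsto\sum_{s\in A}p_s$. It pulls $x^n$ back to $n!\,u_A$, and it pulls the class $\eta$ of $C_{n+1}$ back to $g(n-1)!\,(u_A-v_A/g)$. The push-forward of $W$ is zero or a positive multiple of a prime divisor other than the diagonal. So (1) gives $W\cdot(u_A-v_A/g)\ge\kappa_0\,W\cdot u_A$.

Summing over $A$, we obtain
$$G\ge\kappa S\ge\kappa(a_{n+1}+\dots+a_N).\tag{3}$$
If $Z$ is a diagonal in $C_{d-\sigma}$ plus a fixed reduced divisor of degree $\sigma$, then (2) gives $G=\sigma$. This proves the last assertion. ∎

**Lemma 4.** *If $n\ge2$, there is $K=K(g,n)$ such that*
$$d-a_1\le K\Big(G+\frac{m_2(Z)}{d\,m_0(Z)}\Big).$$

**Proof.** The relations above give
$$\frac{\theta^2}{2}=g(g-1)\sum a_s^2a_t^2y_sy_t+(g-1)\sum a_s^2a_ta_u\,y_s\gamma_{tu}+\sum a_sa_ta_ua_v\,\gamma_{st}\gamma_{uv},$$
where the indices in each monomial are distinct and each monomial is counted once. Intersect this with $W\cdot x^{n-2}/(n-2)!$.

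The classes $g(y_s+y_t)\pm\gamma_{st}$ are nef, being pull-backs of the theta class under $p_s\pm p_t$. So we can bound the last two sums in absolute value by replacing each $\gamma_{st}$ with $g(y_s+y_t)$. They contribute $O(\sum\mu_Bd\sigma_B)$ and $O(\sum\mu_B\sigma_B^2)$ respectively. Both are $O(dS)$, with constants depending only on $g,n$.

The first sum contributes $g(g-1)\sum_B\mu_B\sum_{\{s,t\}\subset B}a_sa_t$. With $e=d-a_1$, we have
$$2\sum_{\{s,t\}\subset B}a_sa_t=\sum_{s\in B}a_s(d-\sigma_B-a_s)\ge(d-\sigma_B)(e-\sigma_B)\ge de-2d\sigma_B .$$
Hence $de=O(m_2/m_0+dS)$. Now apply (3). ∎

## 3. Classes on $C\times C_e$

From now on $n>g$ and $k=n/g>1$.

### 3.1. Basic formulas

For $e\ge n-1$, let $X_e=C\times C_e$, and let $\pi:X_e\to C\times\operatorname{Pic}^e(C)$ be the natural map. Let $y$ be the class of $\{p_0\}\times C_e$. Let $I_e=\{(q,E):q\le E\}$ be the incidence divisor. Put
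$$\gamma=x+ey-I_e,\qquad \Theta_t=\theta-t\gamma+gt^2y\quad(t\in\mathbb R).$$
The classes $y,\gamma,\theta$ come from $C\times\operatorname{Pic}^e(C)$, and they satisfy $y^2=y\gamma=0$ and $\gamma^2=-2y\theta$.

For $t=u/v$ rational, $v^2\Theta_t$ is the pull-back of the theta class under $(q,E)\mapsto vE-uq$. So $\Theta_t$ is nef for all real $t$. The relations give
$$\Theta_t^s=\theta^s-st\,\gamma\theta^{s-1}+s(g-s+1)t^2\,y\theta^{s-1}.\tag{4}$$
On $C\times\operatorname{Pic}^e(C)$ they also give
$$\Theta_{t_1}\cdots\Theta_{t_{g+1}}=g!\sum_{u<v}(t_u-t_v)^2,\qquad y\,\Theta_{t_1}\cdots\Theta_{t_g}=g!.\tag{5}$$
Poincaré's formula reads
$$\pi_*x^{e-g+s}=\theta^s/s!,\tag{6}$$
where the right side is zero for $s<0$.

Let $P_s$ be the space of degree-$s$ polynomials in $y,\gamma,\theta$ in the cohomology of $C\times\operatorname{Pic}^e(C)$. Then $P_0=\mathbb R$, $P_{g+1}=\mathbb R\,y\theta^g$, and $P_s=0$ for $s>g+1$. For $1\le s\le g$, the classes $\Theta_t^s$ span $P_s$ by (4). By (5), we then have an isomorphism
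$$P_s\xrightarrow{\ \sim\ }\mathbb R[t]_{\le2},\qquad \beta\mapsto\beta\cdot\Theta_t^{g+1-s},\tag{7}$$
which sends $\Theta_u^s$ to a positive multiple of $(t-u)^2$.

The group $\operatorname{Sp}(H^1(C))$ acts on the cohomology rings of $X_e$ and $C_d$, compatibly with addition maps and projections. The ring $H^*(C_e)$ is generated by $x$ and $H^1$ (Macdonald). By classical invariant theory, the invariants are therefore the polynomials in $x,y,\gamma,\theta$ on $X_e$, and the polynomials in $x,\theta$ on $C_d$.

Let $Z^\natural$ denote the invariant part of the class of a cycle $Z$. It has the same intersection numbers as $Z$ with all invariant classes. An $n$-cycle $Z$ on $X_e$ has codimension
$$i=e-n+1,$$
and we can write
$$Z^\natural=\sum_{s=0}^i x^{i-s}\beta_s(Z),\qquad \beta_s(Z)\in P_s .$$
This expression is unique, because (6) gives
$$\pi_*(x^{n-g-1+j}Z^\natural)=\sum_{s\le j}\beta_s(Z)\,\frac{\theta^{j-s}}{(j-s)!}\qquad(0\le j\le i).\tag{8}$$

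### 3.2. The conics $\Xi_i(t)$

Assume $d>n+g$. For $e<d$ put $a=d-e$ and
$$\rho:X_e\to C_d,\qquad (q,E)\mapsto aq+E .$$
Then $\rho^*x=x+ay$ and $\rho^*\theta=\Theta_{-a}$. For $0\le i\le g$ and $e=n-1+i$, define
$$\Xi_i(t)=\rho_*(\Theta_t^i),\qquad \Xi_i=\Xi_i(k).$$
These classes are tautological, and they are effective for rational $t$. So they lie in ${}^t\!\operatorname{Pseff}_n(C_d)$ for all real $t$.

Put $s=g+1-i-l$. By (5) and (6),
$$m_l(\Xi_i(t))=\frac{g!}{s!}\big[\,il(t+a)^2+is\,t^2+ls\,a^2+(n-l)as\,\big].\tag{9}$$
Here and below $1/s!=0$ for $s<0$.

Identify tautological classes with vectors in $\mathbb R^{g+1}$ through $m$. For $-1\le p\le g$, let $U_p$ be the vector with entries $1/(p-l)!$, $0\le l\le g$. For $0\le i\le g$ put
$$\zeta_i=(g-i)(d-n-i+k)\,U_{g-i}-(d-n-i)\,U_{g-i-1}.$$
Then $\zeta_g=0$, and we also set $\zeta_{-1}=0$.

**Lemma 5.** *The vectors $\zeta_0,\dots,\zeta_{g-1}$ form a basis of $\ell^\perp$. Moreover, with $a=d-n+1-i$,*
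$$\frac{\Xi_i(t)}{g!}=a\,\zeta_i+\frac{i}{a+k}\Big[(t+a)^2\zeta_{i-1}+a(t-k)^2U_{g-i}\Big].\tag{10}$$

**Proof.** The Chu–Vandermonde identity gives
$$\ell\cdot U_p=\frac{(M-k)_p}{p!\,(M)_p}.$$
For $p=g-i$ we have $M-k+p-1=d-n-i$. Comparing $\ell\cdot U_p$ with $\ell\cdot U_{p-1}$ then gives $\ell\cdot\zeta_i=0$. The vectors $\zeta_0,\dots,\zeta_{g-1}$ are independent by triangularity.

After multiplication by $s!$, the $l$-th entries of $\zeta_i$, of $\zeta_{i-1}$ (for $i\ge1$) and of $U_{g-i}$ are respectively
$$s\big((g-i)k+(a-1)l\big),\qquad (a+k)l+ks,\qquad s.$$
Now (10) follows from (9), using $n=gk$ and $k(t+a)^2+a(t-k)^2=(a+k)(t^2+ak)$. ∎

In particular,
$$\ell\cdot\Xi_i(t)=r_i(d)\,\frac{i\,g!}{(g-i)!}\,(t-k)^2,\qquad r_i(d)=\frac{a}{a+k}\,\frac{(M-k)_{g-i}}{(M)_{g-i}},\tag{11}$$
and $r_i(d)\to1$ as $d\to\infty$.

### 3.3. The limit of $\rho^*\ell$

Fix $e\ge n$ and let $d\to\infty$. We claim that $\rho^*\ell$ converges to
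$$\lambda_e=x^n-k\gamma x^{n-1}+n(i+k-g)\,yx^{n-1}+k(g-k)\,y\theta x^{n-2}.\tag{12}$$
Indeed, $M=a+i+k-g$, and
$$\rho^*(x^{n-l}\theta^l)=x^{n-l}\Theta_{-a}^l+(n-l)a\,yx^{n-l-1}\theta^l$$
has degree at most $2$ in $a$, by (4). So the terms of $\rho^*\ell$ with $l\ge3$ tend to $0$. The term $l=2$ tends to $k(k+1)(g-1)\,y\theta x^{n-2}$. The sum of the terms $l=0,1$ tends to
$$x^n-k\gamma x^{n-1}+n(i+k-g)\,yx^{n-1}-k(n-1)\,y\theta x^{n-2}.$$
Adding these limits gives (12).

Now pass to the limit in (11), and note that $\rho_*I_n$ is a multiple of $\Xi_0$. We get
$$\lambda_e\cdot\Theta_t^i=\frac{i\,g!}{(g-i)!}(t-k)^2\quad(1\le i\le g),\qquad \lambda_n\cdot I_n=0.\tag{13}$$
For $i=g+1$, formulas (5) and (6) give directly
$$\lambda_e\cdot y\theta^g=\rho^*\ell\cdot y\theta^g=g!.\tag{14}$$

### 3.4. Forgetting a point

For $e>n$, consider the finite flat addition map $X_{e-1}\times C\to X_e$. Let $\Phi$ be pull-back along this map followed by push-forward to $X_{e-1}$. It sends effective $n$-cycles to effective $n$-cycles, and it commutes with $\natural$.

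Let $y'$ be the point class of the extra factor. Under the addition map, $x$ pulls back to $x+y'$. The class $\Theta_t$ pulls back to $\Theta_t+\gamma'+gy'$, where the mixed Künneth component $\gamma'$ satisfies $\gamma'^2=-2y'\Theta_t$. Hence
$$\Phi(x^u\beta)=ux^{u-1}\beta+x^u\,\partial\beta\qquad(\beta\in P_s),$$
where $\partial:P_s\to P_{s-1}$ is given by
$$\partial\Theta_t^s=s(g-s+1)\Theta_t^{s-1},\qquad \partial(y\theta^g)=g\,y\theta^{g-1}.$$
So $\partial$ is injective for $s\ge2$. On $P_1$ we have $\partial\theta=g$ and $\partial\gamma=\partial y=0$. For an $n$-cycle $Z$ on $X_e$ it follows that
$$\beta_s(\Phi Z)=(i-s)\beta_s(Z)+\partial\beta_{s+1}(Z).\tag{15}$$

On $C\times C^e$, the transpose of $\Phi$ is the sum of the pull-backs along the $e$ projections that omit one of the last $e$ factors. Counting the factors involved in each monomial shows that it acts as follows:

* it multiplies $x^n$ and $\gamma x^{n-1}$ by $i-1$;
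* it multiplies $yx^{n-1}$ by $i$;
* it sends $y\theta x^{n-2}$ to $(i-1)y\theta x^{n-2}+g\,yx^{n-1}$.

Substituting in (12) gives
$$\lambda_{e-1}\cdot\Phi Z=(i-1)\,\lambda_e\cdot Z.\tag{16}$$

## 4. A stability estimate

Call an effective real $n$-cycle on $X_e$ *pure* if none of its components lies in $I_e$. The operator $\Phi$ preserves purity, since every component of the flat pull-back of a subvariety dominates that subvariety.

Put $H=x+y$. In this section, implied constants depend only on $g,n,e$. For an element of $P_s$, a bound $O(\varepsilon)$ refers to its coordinates in the monomial basis.

**Proposition 6.** *Let $e\ge n$, let $Z$ be a pure $n$-cycle on $X_e$, and put $\varepsilon=\lambda_e\cdot Z$. Then $\varepsilon\ge0$, and $\beta_s(Z)=O(\varepsilon)$ for all $s<i$.*

We start with divisors.

**Lemma 7.** *Let $D$ be a pure divisor on $X_n$, and put $h=\lambda_n\cdot D$. Then $0\le\beta_0(D)\le h$, and $D\cdot\Theta_k^gH^{n-g}=O(h)$.*

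**Proof.** We may assume that $D$ is a prime divisor.

*A family of curves.* Let $\Gamma$ be a connected component of a fibre of
$$C\times\operatorname{Pic}^n(C)\to\operatorname{Pic}^{gn-n}(C),\qquad (q,L)\mapsto L^{g}(-nq).$$
The projection $q:\Gamma\to C$ is étale, of some degree $\delta$. Translations by $\operatorname{Pic}^0(C)$ permute all such curves transitively. Hence $[\Gamma]=\delta\,\Theta_k^g/g!$, and by (5)
$$\Theta_t\cdot\Gamma=\delta g(t-k)^2,\qquad\text{so}\qquad \gamma\cdot\Gamma=2n\delta.\tag{17}$$

Write $k=b+f$ with $b=\lfloor k\rfloor\ge1$. Then $n-b\ge g$. For $b=1$ this is the assumption $n>g$, and for $b\ge2$ we have $n-b\ge b(g-1)\ge g$. So the locus where $h^1(L(-bq))>0$ has codimension at least $2$.

Take a general translate $\Gamma$. It avoids this locus. Since $I_n$ is irreducible, dominates $C\times \operatorname{Pic}^n(C)$ and is not contained in $D$, we can also assume that $I_n\cap\pi^{-1}(\Gamma)\not\subset D$.

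Use the Poincaré bundle normalized at $p_0$. The spaces $H^0(L(-jq))$, for $0\le j\le b$, form vector bundles $\mathcal E_0\supset\dots\supset\mathcal E_b$ on $\Gamma$. The variety $Y=\pi^{-1}(\Gamma)$ is the bundle of lines $\mathbb P(\mathcal E_0)$. On it, $x=c_1(\mathcal O(1))$ and $I_n\cap Y=\mathbb P(\mathcal E_1)$.

*Slopes.* We claim that
$$\mu_{\min}(\mathcal E_1)\ge\delta(1-n).\tag{18}$$
The divisor $\mathbb P(\mathcal E_1)$ is the zero scheme of $\mathcal O(-1)\to\mathcal E_0/\mathcal E_1$. Therefore
$$\deg(\mathcal E_0/\mathcal E_1)=(ny-\gamma)\cdot\Gamma=-n\delta.$$
For $1\le j<b$, the line bundle $\mathcal E_j/\mathcal E_{j+1}=(\mathcal E_0/\mathcal E_1)\otimes q^*K_C^j$ thus has degree at least $\delta(1-n)$.

Next, $\mathcal E_b=\mathcal F\otimes q^*\mathcal O(-bp_0)$, where $\mathcal F$ is the pull-back of the normalized Picard bundle under $(q,L)\mapsto L(-bq)$. We have
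$$\deg\mathcal F=-\Theta_b\cdot\Gamma=-\delta gf^2 .$$
The dual of $\mathcal F$ is nef, because $x$ is ample on $C_{n-b}$. So every subbundle of $\mathcal F$ has degree at most $0$, and every quotient has slope at least $-\delta gf^2$. Hence
$$\mu_{\min}(\mathcal E_b)\ge-\delta(gf+b)=\delta\big((g-1)b-n\big)\ge\delta(1-n).$$
This proves (18).

*Restricting $D$.* Put $c=\beta_0(D)$. It is the degree of $D$ on the fibres of $Y\to\Gamma$, so $c\ge0$. Write $\mathcal O(D)|_Y=\mathcal O(c)\otimes\mathcal N$, with $\mathcal N$ a line bundle on $\Gamma$.

Restricting the equation of $D$ to $\mathbb P(\mathcal E_1)$ gives a nonzero map $\operatorname{Sym}^c\mathcal E_1\to\mathcal N$. In characteristic zero, $\mu_{\min}(\operatorname{Sym}^c\mathcal E_1)=c\,\mu_{\min}(\mathcal E_1)$ [6, §6.4]. So $\deg\mathcal N\ge c\delta(1-n)$.

Now write $D^\natural=cI_n+\beta$ with $\beta\in P_1$. By (13) and (17),
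$$\beta\cdot\Gamma=\delta\,\lambda_n\cdot\beta=\delta h .$$
The curve classes of $Y$ push forward to invariant classes on $X_n$, so $D$ and $D^\natural$ agree numerically on $Y$. Thus $\deg\mathcal N=-cn\delta+\delta h$, which gives $h\ge c$. Finally,
$$D\cdot\Theta_k^gH^{n-g}=c\,I_n\cdot\Theta_k^gH^{n-g}+g!\,h=O(h).\qquad∎$$

**Lemma 8.** *For every effective $n$-cycle $Z$ on $X_e$, with $e\ge n$,*
$$Z\cdot\Theta_{ik}^gH^{n-g}=O\big(\Phi^{i-1}Z\cdot\Theta_k^gH^{n-g}\big).$$

**Proof.** Let $\widetilde Z$ be the pull-back of $Z$ to $C\times C^e$. Number the factors $0,1,\dots,e$, and put $[e]=\{1,\dots,e\}$. Let $\omega_1,\dots,\omega_g$ be an orthonormal basis of holomorphic $1$-forms on $C$, and let $\omega_\nu^{(j)}$ be the pull-back of $\omega_\nu$ from factor $j$.

For $R\subset[e]$ and $T\subset\{0\}\cup[e]$, put
$$\Omega_{R,t}=\bigwedge_{\nu=1}^g\Big(\sum_{j\in R}\omega_\nu^{(j)}-t\,\omega_\nu^{(0)}\Big),\qquad \omega_T=\bigwedge_{j\in T}\omega_1^{(j)}.$$
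On holomorphic $n$-forms, the formula
$$\|\varphi\|^2=(\sqrt{-1})^{n^2}\int_{\widetilde Z}\varphi\wedge\bar\varphi$$
defines a seminorm.

Represent the theta class by $\frac{\sqrt{-1}}2\sum\omega_\nu\wedge\bar\omega_\nu$, and the point class of $C$ by $\frac{\sqrt{-1}}2\omega_1\wedge\bar\omega_1$. Up to positive constants depending only on $g,n,e$, the two intersection numbers in the lemma become
$$\sum_{T}\|\Omega_{[e],ik}\wedge\omega_T\|^2\qquad\text{and}\qquad\sum_{|R|=n}\ \sum_{T\subset R\cup\{0\}}\|\Omega_{R,k}\wedge\omega_T\|^2,$$
where always $|T|=n-g$. By the triangle inequality, it suffices to prove
$$\sum_{\substack{|R|=n\\ T\subset R\cup\{0\}}}\Omega_{R,k}\wedge\omega_T=
\begin{cases}\Omega_{[e],ik}\wedge\omega_T&\text{if }0\notin T,\\ i\,\Omega_{[e],ik}\wedge\omega_T&\text{if }0\in T.\end{cases}\tag{19}$$

For a set $V$ of $g$ indices, put $w_V=\bigwedge_\nu\sum_{j\in V}\omega_\nu^{(j)}$. Two holomorphic $1$-forms from the same factor have zero product. Therefore
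$$\Omega_{R,t}=\sum_{V\subset R,\ |V|=g}w_V\;-\;t\sum_{V\subset R,\ |V|=g-1}w_{V\cup\{0\}},$$
and wedging with $\omega_T$ kills every term whose index set meets $T$.

Suppose $0\notin T$. A surviving term of the first sum involves $n$ indices of $[e]$, so it occurs for exactly one $R$. A surviving term of the second sum involves $n-1$ indices, so it occurs for $e-n+1=i$ sets $R$.

Suppose $0\in T$. Then only the first sum survives, and each of its surviving terms occurs for $i$ sets $R$. This proves (19). ∎

**Proof of Proposition 6.** We use induction on $i$. The case $i=1$ is Lemma 7. Let $i\ge2$, and write $\beta_s=\beta_s(Z)$.

By (16), $\lambda_n\cdot\Phi^{i-1}Z=(i-1)!\,\varepsilon$. Lemmas 7 and 8 now give $\varepsilon\ge0$ and $Z\cdot\Theta_{ik}^gH^{n-g}=O(\varepsilon)$.

By (8), the function
$$Q(t)=Z\cdot\Theta_t^gx^{n-g}=(\beta_1+\beta_0\theta)\cdot\Theta_t^g$$
is a polynomial of degree at most $2$. It is nonnegative on $\mathbb R$, because $\Theta_t$ and $x$ are nef. Likewise $Z\cdot\Theta_t^g\,yx^{n-g-1}=g!\,\beta_0\ge0$. Since
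$$Z\cdot\Theta_{ik}^gH^{n-g}=Q(ik)+(n-g)\,g!\,\beta_0,$$
both $Q(ik)$ and $\beta_0$ are $O(\varepsilon)$.

Apply the induction hypothesis to $\Phi Z$. By (15) and (16), it gives
$$(i-s)\beta_s+\partial\beta_{s+1}=O(\varepsilon)\qquad(0\le s\le i-2).\tag{20}$$
The case $s=0$ shows that $\partial\beta_1=O(\varepsilon)$. By (4), the coefficient of $t^2$ in $Q$ is
$$Q_2=g!\,(\partial\beta_1+g\beta_0)=O(\varepsilon).$$
Since $Q\ge0$, we have $Q'(ik)^2\le4Q_2\,Q(ik)$. So all coefficients of $Q$ are $O(\varepsilon)$, and (7) gives $\beta_1=O(\varepsilon)$.

Finally, $\partial$ is injective on $P_s$ for $s\ge2$. So (20) gives $\beta_2,\dots,\beta_{i-1}=O(\varepsilon)$ in turn. ∎

## 5. Proof of Theorem 2

For an irreducible $n$-dimensional $Z\subset C_d$, put $e(Z)=d-a_1$, where $a_1$ is the largest multiplicity in its general member. Then $e(Z)\ge n-1$, with equality only for $Z=\Delta$.

**Step 1: large $e(Z)$.** We claim that there is $e_0=e_0(g,n)$ such that, for all sufficiently large $d$,
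$$e(Z)>e_0\quad\Longrightarrow\quad\ell\cdot Z\ge m_0(Z)/M.\tag{21}$$

Normalize $m_0=1$. Then $km_1=d-G\le d$. The Khovanskii–Teissier inequalities [6, §1.6] for the nef classes $x,\theta$ on $Z$ give
$$m_{l+1}\le m_1m_l\le (d/k)\,m_l .\tag{22}$$
Write $\ell\cdot Z=\sum(-1)^lT_l$, where $T_l=\dfrac{(k)_l\,m_l}{l!\,(M)_l}$. For $l\ge2$,
$$T_{l+1}\le\frac{k+l}{k(l+1)}\,\frac dM\,T_l\le\frac{k+2}{3k}\,\frac dM\,T_l .$$
Since $k>1$, there is $\tau=\tau(g,n)\in(0,1)$ such that $T_{l+1}\le\tau T_l$ for all $l\ge2$ and all large $d$. The alternating sum therefore satisfies
$$\ell\cdot Z\ge1-T_1+(1-\tau)T_2 .$$
Here $M(1-T_1)=G-(k+1)(g-1)$ and $MT_2\ge m_2/d$. By Lemma 4,
$$M\,\ell\cdot Z\ \ge\ (1-\tau)\,e(Z)/K-(k+1)(g-1).$$
The right side is at least $1$ once $e(Z)$ is large. This proves (21).

**Step 2: bounded $e(Z)$.** Suppose $n\le e=e(Z)\le e_0$. Then $Z$ is a positive multiple of $\rho_*Z'$ for a pure cycle $Z'$ on $X_e$. Indeed, take for $Z'$ the image of the variety $W$ of §2 under $(p_s)\mapsto(p_1,\sum_{s\ge2}a_sp_s)$.

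Put $r=r_i(d)$ if $i\le g$, and $r=1$ otherwise. By (11), (13) and (14), the class
$$\xi=\rho^*\ell-r\lambda_e$$
annihilates $P_i$. By §3.3, $\xi\to0$ as $d\to\infty$. For every pure $Z'$, Proposition 6 gives
$$|\xi\cdot Z'|=\Big|\sum_{s<i}\xi\cdot x^{i-s}\beta_s(Z')\Big|\le o(1)\;\lambda_e\cdot Z',$$
where the $o(1)$ is uniform in $Z'$ and $C$.

Only finitely many values of $e$ occur. So there is $d_0(g,n)$ such that, for $d\ge d_0$, both (21) and the following hold:
$$\ell\cdot\rho_*Z'\ \ge\ \tfrac12\,\lambda_e\cdot Z'\ \ge\ 0\qquad(n\le e\le e_0,\ Z'\text{ pure}).\tag{23}$$
Since $\ell\cdot\Delta=0$ by (11), this proves part 1.

**Step 3: the null classes.** Fix $d\ge d_0$. Let $\alpha=\lim Z_\nu$, with each $Z_\nu$ effective, and suppose $\ell\cdot\alpha=0$. Write
$$Z_\nu=c_\nu\Delta+\sum_{e=n}^{e_0}\rho_*Z_{\nu,e}+Z_\nu'',$$
where $c_\nu\ge0$, each $Z_{\nu,e}$ is pure, and every component of $Z''_\nu$ has $e>e_0$.

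The class $\ell$ is nonnegative on each summand, so its value on each summand tends to $0$. By (21) and (22), $m(Z_\nu'')\to0$. By (23), $\lambda_e\cdot Z_{\nu,e}\to0$.

The cycles $Z_{\nu,e}$ have bounded degree with respect to the ample class $\rho^*x$. After passing to a subsequence, the numbers $c_\nu$ and the classes $Z_{\nu,e}^\natural$ therefore converge. By Proposition 6, the limit $\beta$ of $Z_{\nu,e}^\natural$ lies in $P_i$, and $\lambda_e\cdot\beta=0$.

If $i>g$, then $\beta=0$, by (14) or because $P_i=0$. If $i\le g$, consider the polynomial
$$\beta\cdot\Theta_t^{g+1-i}=\lim_\nu Z_{\nu,e}\cdot x^{e-g}\Theta_t^{g+1-i}.$$
It has degree at most $2$ and is nonnegative on $\mathbb R$. By (5) and (13), its value at $t=k$ is a constant multiple of $\lambda_e\cdot\beta=0$. So it is a nonnegative multiple of $(t-k)^2$.

By (7), $\beta$ is then a nonnegative multiple of $\Theta_k^i$, and $\rho_*\beta$ is a nonnegative multiple of $\Xi_i$. This proves part 2.

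**Step 4: the facet.** By (10), with $a=d-n+1-i$,
$$\Xi_i/g!=a\,\zeta_i+i(a+k)\,\zeta_{i-1},\qquad \zeta_{-1}=\zeta_g=0.\tag{24}$$
So the effective classes $\Xi_0,\dots,\Xi_g$ span the hyperplane $\ell^\perp$. By parts 1 and 2, they generate a facet.

By (24), they satisfy exactly one linear relation up to scale, and its coefficients are nonzero and alternate in sign. If $g\ge3$, each sign occurs at least twice. Then no $\Xi_i$ is a nonnegative combination of the others. This proves part 3. ∎

## 6. Proof of Corollary 3

Choose a linear functional $\psi$ on $\mathbb R^{g+1}$ by prescribing its values on the independent vectors $\zeta_i$ as follows. The choices are possible by (24).

* Take $\psi(\zeta_{g-1})=1$.
* Take $\psi(\zeta_{g-2})<0$ such that $\psi(\Xi_{g-1})=0$.
* Take $\psi(\zeta_{g-3})>0$ so large that $\psi(\Xi_{g-2})\ge0$.
* Take $\psi(\zeta_i)=0$ for $i<g-3$.

Then $\psi(\Xi_i)\ge0$ for all $i$, and $\psi(\Xi_0)=0$ if $g\ge4$. View $\psi$ as a functional on all numerical $n$-cycle classes through $m$. By Theorem 2, $\psi\ge0$ on $\operatorname{Pseff}_n(C_d)\cap\ell^\perp$.

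**Claim.** *Let $\mathcal K$ be a convex cone that contains all the classes $\Xi_{g-1}(t)$. Suppose that $\ell\ge0$ on $\mathcal K$ and $\psi\ge0$ on $\mathcal K\cap\ell^\perp$. Then $\mathcal K$ is not polyhedral.*

Suppose $\mathcal K$ had finitely many generators. Then $\psi+c\,\ell\ge0$ on $\mathcal K$ for some large $c$. By (10), the function
$$t\mapsto(\psi+c\,\ell)(\Xi_{g-1}(t))$$
vanishes at $t=k$, and its derivative there is $2(g-1)\,g!\,\psi(\zeta_{g-2})\ne0$. So it takes negative values. This contradiction proves the claim.

*Part 1.* Let $\mathcal K_0$ be either pseudoeffective cone. If it were locally polyhedral at $[\Delta]$, then its cone of directions at that point, $\mathcal K_0+\mathbb R[\Delta]$, would be polyhedral. For $g\ge4$, both $\ell$ and $\psi$ vanish on $[\Delta]$. So the claim applies to $\mathcal K_0+\mathbb R[\Delta]$ and gives a contradiction.

*Part 2.* By (9), $m_l(\Xi_{g-1}(t))=0$ for $l>2$. So the claim applies to every $F_p$ with $p\ge2$, as well as to both pseudoeffective cones.

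*Part 3.* The class $\Xi_1$ spans an extremal ray. It lies in no Abel–Jacobi face, because $m_g(\Xi_1)>0$ by (9). It is represented by an effective cycle whose general members have $n+1$ distinct points. So $\eta\cdot\Xi_1>0$ by Theorem 1, and $\Xi_1\notin\mathcal D_n(C_d)$. Being extremal, $\Xi_1$ is not in the cone generated by $\mathcal D_n(C_d)$ and the $F_p$. ∎
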